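\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}

\title{Restriction Estimates for Sparse Subsets of Hypersurfaces\\ over Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove extension estimates for a subset $E$ of a hypersurface in $\F_p^d$ in terms of the size of $E$. For large Lebesgue exponents they match the Euclidean estimates of Bourgain and Demeter, up to a necessary term depending on $p$. They hold in every dimension, for sets of every size, and for every hypersurface of bounded degree containing no hyperplane, provided $E$ does not concentrate on affine subspaces of the hypersurface. The main ingredient is an analogue, for approximate subgroups of $\F_p^d$, of Andrews' theorem on lattice points in convex position.
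\end{abstract}

\section{Introduction}

Let $E$ consist of the integer points on the paraboloid in $\mathbb{R}^d$ lying above a cube. The discrete restriction theorem of Bourgain and Demeter \cite{BD} states that
\begin{equation}\label{eq:BD}
\int_{[0,1]^d}\Big|\sum_{\xi\in E}f(\xi)e^{2\pi i x\cdot\xi}\Big|^q dx\ll_{\epsilon}|E|^{\frac q2-\frac{d+1}{d-1}+\epsilon}\Big(\sum_{\xi\in E}|f(\xi)|^2\Big)^{q/2}
\end{equation}
for $q\ge \frac{2(d+1)}{d-1}$. We are concerned with the analogue of \eqref{eq:BD} for general sets over a prime field $\F=\F_p$.

Fix a non-trivial additive character $e(\cdot)$ of $\F$. Let $\mathcal P=\{(\omega,\omega\cdot\omega):\omega\in\F^{d-1}\}$ carry the uniform probability measure $d\sigma$, let $\F^d$ carry counting measure $dx$, and put
\[(fd\sigma)^\vee(x)=\frac1{|\mathcal P|}\sum_{\xi\in\mathcal P}f(\xi)e(x\cdot\xi).\]
Mockenhaupt and Tao \cite{MT} asked which Lebesgue space bounds for this operator are uniform in the field. Progress on their problem has largely come from estimates that are sensitive to the size of the support $E$ of $f$. Lewko \cite{L1} showed for $d=3$ that a point-line incidence theorem, such as that of Bourgain, Katz and Tao \cite{BKT}, gives an $L^4$ estimate of this kind, and used it to enlarge the known range of exponents.

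The Szemer\'edi--Trotter theorem over $\F_p$ was recently proved by Lewko \cite{L2} and by Miao and Xie \cite{MX}. In \cite{L2} it is applied to the paraboloid in $\F^3$, and is iterated to bound high moments for subsets of the parabola. There is no equally general incidence theorem for translates of a surface. Already in $\F^3$ the paraboloid is a sum of two curves, so $N$ points and $N$ translates of it can have $N^2$ incidences. We are not aware of a previous estimate for general sets with the exponent in \eqref{eq:BD} for any paraboloid or sphere in dimension $d\ge4$, or for general surfaces when $d=3$. Here we obtain this exponent in all dimensions, for large $q$.

By a \emph{hypersurface of degree at most $k$} we mean the zero set $V\subset\Fb^d$ of a non-zero polynomial of degree at most $k$ over the algebraic closure $\Fb$. A \emph{flat} is an affine subspace of $\Fb^d$. Flats inside $V$ are an obvious obstruction, and every quadric of high dimension over $\F$ contains them. For a finite set $B$, let $\rho(B)$ be the least integer $T\ge0$ such that every function $B\to\Fb$ is given by a polynomial of degree at most $T$. For $K\ge1$ we call $E\subset V\cap\F^d$ \emph{$K$-spread} if
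\[\rho(E\cap\Lambda)\le K|E|^{1/(d-1)}\quad\text{for every flat }\Lambda\subset V.\]
Since $\rho(B)\le|B|$, this holds if no flat in $V$ contains more than $K|E|^{1/(d-1)}$ points of $E$. In particular, it holds for every $E$ when $V$ contains no line joining two points of $\F^d$. It also holds, with $K=d$, for the part of $\mathcal P$ above any product set $U^{d-1}$, including $\mathcal P$ itself. Set
\[\Phi(N)=\min\big(N^{\frac{d+1}{d-1}},\,pN\big).\]
Throughout, $C$ denotes an exponent depending only on $d$, which may change from line to line. Implied constants may depend on $d$ and $k$, but never on $p$.

\begin{theorem}\label{thm:res}
Let $d\ge2$, let $V$ be a hypersurface of degree at most $k$ containing no hyperplane, and let $E\subset V\cap\F^d$ be non-empty and $K$-spread. For every $\epsilon>0$ there is $q_0=q_0(d,\epsilon)$ such that, for $q\ge q_0$ and $f:E\to\mathbb C$,
\[\frac1{p^d}\sum_{x\in\F^d}\Big|\sum_{\xi\in E}f(\xi)e(x\cdot\xi)\Big|^q\ll_\epsilon K^C\,\frac{|E|^{\frac q2+\epsilon}}{\Phi(|E|)}\Big(\sum_{\xi\in E}|f(\xi)|^2\Big)^{q/2}.\]
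\end{theorem}

For the paraboloid and $f$ supported on $E$, this reads
\[\|(fd\sigma)^\vee\|_{L^q(\F^d,dx)}\ll_\epsilon\Big(\frac{|E|}{|\mathcal P|}\Big)^{1/2}\Big(\frac{K^Cp^d|E|^\epsilon}{\Phi(|E|)}\Big)^{1/q}\|f\|_{L^2(\mathcal P,d\sigma)}.\]
Write $sE$ for the $s$-fold sumset of $E$. Taking $f=1$ and $q=2s$, and then using the Cauchy--Schwarz inequality, gives:

\begin{corollary}\label{cor:energy}
Let $E$ be as in Theorem \ref{thm:res} and let $2s\ge q_0(d,\epsilon)$. The number of solutions of $\xi_1+\dots+\xi_s=\xi_{s+1}+\dots+\xi_{2s}$ in $E$ is $\ll_\epsilon K^C|E|^{2s+\epsilon}/\Phi(|E|)$. Consequently $|sE|\gg_\epsilon K^{-C}|E|^{-\epsilon}\Phi(|E|)$.
\end{corollary}

The function $\Phi$ is best possible at every size. Indeed, if $E$ is the part of $\mathcal P$ above $\{1,\dots,L\}^{d-1}$ with $L\le p$, then $|sE|\ll_sL^{d-1}\min(L^2,p)=\Phi(|E|)$. The exponent $1/(d-1)$ in the definition of a spread set cannot be raised either (Remark \ref{rem:sharp}).

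We do not reach the critical exponent $q=\frac{2(d+1)}{d-1}$. Our $q_0$ is exponential in $1/\epsilon$, so Theorem \ref{thm:res} does not enlarge the known range in the original problem of Mockenhaupt and Tao. Over $\mathbb R$, the critical energy estimate for arbitrary subsets of convex curves was recently proved by Cushman, Demeter and Wu \cite{CDW}.

Theorem \ref{thm:res} will be deduced from a counting theorem. Recall that a set $S\subset\F^d$ is a \emph{$K$-approximate group} if $0\in S=-S$ and $S+S$ is covered by at most $K$ translates of $S$.

\begin{theorem}\label{thm:andrews}
Let $d\ge2$, let $V$ be a hypersurface of degree at most $k$ containing no hyperplane, and let $A\subset V\cap\F^d$ be $K$-spread. If $A$ lies in a translate of a $K$-approximate group $S$, then
\[|S|\gg K^{-C}\Phi(|A|).\]
Equivalently, $|A|\ll K^C\big(|S|^{\frac{d-1}{d+1}}+|S|/p\big)$.
\end{theorem}

Andrews \cite{An} proved that a convex lattice polytope in $\mathbb R^d$ of volume $v>0$ has $\ll v^{(d-1)/(d+1)}$ vertices. Theorem \ref{thm:andrews} has the same exponent, with neither convexity nor an ambient lattice. When $S$ is a Cartesian power, the hypothesis on flats can be replaced by a condition on $V$ alone. Call a variety a \emph{cylinder} if it is a union of parallel lines.

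\begin{theorem}\label{thm:box}
Let $d\ge2$ and let $V$ be a hypersurface of degree at most $k$, no irreducible component of which is a cylinder. If $U\subset\F$ and $|U+U|\le K|U|$, then
\[|V\cap U^d|\ll K^C\Big(|U|^{d-2+\frac2{d+1}}+\frac{|U|^d}{p}\Big).\]
\end{theorem}

This applies in particular to polynomial congruences in cubes of any side length, with no condition on the singularities. For integer points in cubes the determinant method gives stronger bounds; see \cite{Ve}.

The proof uses an auxiliary polynomial with an extra variable of low degree, whose derivatives are forced to vanish because they have too many zeros in that variable. This idea comes from Lewko's proof in \cite{L2}, where the extra variable is a slope. We combine it with the translation argument of Masser and W\"ustholz \cite{MW} and Philippon \cite{Ph} from transcendence theory, which takes the place of an incidence theorem. The difficulty in higher dimensions is that $A$ may lie on curves of very high degree. We avoid studying these curves by sorting the points of $A$ according to the degree needed to separate them from the rest of $A$, and letting the extra variable have about that degree.

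Section 2 collects the algebraic tools. Section 3 contains the main counting argument, which assumes that $S$ has no small projections, and Section 4 removes this assumption. The theorems are proved in Sections 5 and 6.

\section{Separating polynomials}

For a finite set $A\subset\F^d$ and $a\in A$, let $\delta_A(a)$ be the least degree of a polynomial over $\Fb$ which vanishes on $A\setminus\{a\}$ but not at $a$. Then $\rho(A)=\max_a\delta_A(a)$. This degree does not increase when $A$ is replaced by a subset containing $a$. If $A\subset U^d$ then $\delta_A(a)\le d(|U|-1)$. In particular,
\begin{equation}\label{eq:dp}
\delta_A(a)\le d(p-1).
\end{equation}
We say that a polynomial vanishes to order $m$ at a point of a variety if it lies in the $m$-th power of the maximal ideal of the local ring there.

\begin{lemma}\label{lem:count}
Let $B\subset\F^d$ and $\rho(B)\le T$, where $T\ge1$.

(i) If $B$ lies in an algebraic set of dimension $r$ defined by polynomials of degree at most $k$, then $|B|\ll T^r$.

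(ii) Let $d\ge2$ and let $B$ lie in an irreducible hypersurface $V$ of degree at most $k$. If a polynomial $\Delta$ is not identically zero on $V$ and vanishes on $V$ to order $m\ge1$ at each point of $B$, then $m|B|\ll T^{d-2}\deg\Delta$.
\end{lemma}

\begin{proof}
In (i), polynomials of degree at most $T$ span a space of functions of dimension $\ll T^r$ on the algebraic set, and this space surjects onto the functions on $B$.

For (ii), let $Q_b$ have degree at most $T$ and agree on $B$ with the indicator function of $b$. The polynomials $Q_b(x)(x_i-b_i)$ and $1-\sum_bQ_b$ have $B$ as their common zero set. Hence $d-2$ generic linear combinations $f_1,\dots,f_{d-2}$ of them cut $V\cap\{\Delta=0\}$ down to a finite set. The local ring of $V\cap\{f_1=\dots=f_{d-2}=0\}$ at $b\in B$ has positive dimension, so its quotient by $\Delta$ has length at least $m$. B\'ezout's theorem gives $m|B|\le k(T+1)^{d-2}\deg\Delta$.
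\end{proof}

The next lemma is well known; see \cite{CP} for more general results. We include the short proof.

\begin{lemma}\label{lem:sep}
Let $Z\subset\Fb^d$ be defined by polynomials of degree at most $t$, and let $a$ be an isolated point of $Z$. Then some polynomial of degree at most $d(t-1)$ vanishes on $Z\setminus\{a\}$ but not at $a$.
\end{lemma}

\begin{proof}
Choose $d$ linear combinations $f_1,\dots,f_d$ of the defining polynomials which have $a$ as an isolated common zero. Write
\[f_i(x)-f_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j),\qquad\deg b_{ij}\le t-1,\]
and let $b=\det(b_{ij})$. Let $\mathcal O$ be the local ring at $a$, in the variables $y$, modulo $(f_1,\dots,f_d)$. By Wiebe's theorem \cite{Wi}, the determinant of a matrix expressing a system of parameters of a regular local ring in terms of a regular system of parameters is non-zero in the quotient. Thus $b(a,y)\ne0$ in $\mathcal O$. Choose a linear functional $\lambda$ on $\mathcal O$ not vanishing on this element, and set $Q(x)=\lambda(b(x,\cdot))$.

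Then $\deg Q\le d(t-1)$ and $Q(a)\ne0$. If $x\in Z\setminus\{a\}$, Cramer's rule gives $(x_j-y_j)b(x,y)=0$ in $\mathcal O$ for all $j$. Some $x_j-y_j$ is a unit of $\mathcal O$, so $Q(x)=0$.
\end{proof}

We also need B\'ezout's inequality with two degrees. For positive integers $D,u$ and an irreducible variety $Y\subset\Fb^n\times\Fb^n$, let $\deg_{D,u}Y$ be the degree of its closure in $\mathbb P^n\times\mathbb P^n$ with respect to $\mathcal O(D,u)$. If $Y$ has dimension $r$ and its projection to the first factor has dimension $r_1$, then
\begin{equation}\label{eq:deglower}
\deg_{D,u}Y\ge D^{r_1}u^{r-r_1},
\end{equation}
because all multidegrees of $Y$ are non-negative and the one of type $(r_1,r-r_1)$ is positive.

\begin{lemma}\label{lem:bezout}
Let $W\subset\Fb^n$ be an irreducible hypersurface of degree at most $k$, where $n\le d$. Let $X'$ be a closed subscheme of $X=\Fb^n\times W$ defined by polynomials of bidegree at most $(D,u)$. For an irreducible component $Y$ of $X'$, let $\ell(Y)$ be the length of the local ring of $X'$ at the generic point of $Y$. Then
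\[\sum_Y\ell(Y)\deg_{D,u}Y\le\deg_{D,u}X\ll D^nu^{n-1}.\]
\end{lemma}

\begin{proof}
This is standard; compare \cite[Proposition 3.3]{Ph} and \cite[Section 12.3]{Fu}. In the Segre--Veronese embedding the equations are linear forms. Intersect the closure of $X$ with a generic linear combination of them, set aside the components of the resulting cycle on which all the forms vanish, and repeat with the remaining cycle. The cycles set aside have total degree at most $\deg_{D,u}X$.

A component $Y$ of codimension $c$ lies in nothing that is set aside before the $c$-th step. Its coefficient is therefore the intersection multiplicity of the first $c$ forms along $Y$. Since $X$ is Cohen--Macaulay, this is the colength of the ideal they generate, which is at least $\ell(Y)$.
\end{proof}

For a subspace $H\subset\F^d$, let $\overline H$ be its span over $\Fb$ and let $\pi_H$ be the quotient map. We use the following standard facts about a $K$-approximate group $S$ (see \cite[Chapter 2]{TV}). We have $|jS|\le K^{j-1}|S|$. The set $\pi_H(S)$ is a $K$-approximate group, $2S\cap H$ is a $K^3$-approximate group, and
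\begin{equation}\label{eq:fibre}
|\pi_H(S)|\,|2S\cap H|\le|3S|\le K^2|S|.
\end{equation}

\section{The polynomial method revisited}

Call $S\subset\F^d$ \emph{$w$-wide} if $|\pi_H(S)|\ge w^{d-\dim H}$ for every subspace $H\subset\F^d$. Roughly, the next proposition says that a hypersurface in a wide approximate group $S$ has at most $|S|/R^2$ points of separating degree about $R$.

\begin{proposition}\label{prop:main}
Let $d\ge2$ and $1\le R\le T$. Let $V$ be an irreducible hypersurface of degree at most $k$ which is not a hyperplane. Let $S$ be an $(R/K)$-wide $K$-approximate group, and let $A\subset V\cap\F^d$ lie in a translate of $S$. There is a subspace $H\subset\F^d$, with $V+\overline H=V$ and hence $\dim H\le d-2$, for which one of the following holds.

(a) We have $pR^{d-1}\ll K^C|S|$.

(b) If $B\subset A$ consists of smooth points of $V$, $\rho(B)\le T$, and $\delta_{\pi_H(A)}(\pi_H(a))\ge R$ for all $a\in B$, then
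\[|B|\ll K^C|S|\,T^{d-2}R^{-d}.\]
\end{proposition}

\begin{proof}
Let $C_1\ge4d$ and $C_2\ge1$ be large constants depending on $d$ and $k$, and put
\[u=\Big\lfloor\frac R{C_1K}\Big\rfloor,\qquad v=\frac u{C_2K^{d+1}},\qquad m=\Big\lfloor\frac R{4dk}\Big\rfloor.\]
If $v<1$ or $m<1$ then $R\ll K^C$, and (b) holds with $H=0$ because $|B|\le|S|$. So assume $v,m\ge1$.

Among the subspaces with $V+\overline H=V$, choose $H$ minimizing $|\pi_H(S)|v^{\dim H}$. Identify $\F^d/H$ with $\F^n$, where $2\le n\le d$, and let $W$, $S_0$, $A_0$ be the images of $V$, $S$, $A$. Then $W$ is an irreducible hypersurface of degree at most $k$, $V\cong W\times\overline H$, $A_0-A_0\subset2S_0$, and $|S_0|\le|S|v^{n-d}$. For subspaces $J\subset\F^n$, minimality and wideness give
\begin{align}
|\pi_J(S_0)|&\ge|S_0|\,v^{-\dim J}&&\text{if }W+\overline J=W,\label{eq:min}\\
|\pi_J(S_0)|&\ge(C_1u)^{n-\dim J}&&\text{for all }J.\label{eq:wide}
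\end{align}

We work on $X=\Fb^n\times W$, with coordinates $(x,\xi)$. For $s\in\Fb^n$, the \emph{leaf} $L_s$ is the set $\{(s+\xi,\xi):\xi\in W\}$. Put
\[S_1=(n+2)S_0,\qquad D=\big\lceil C_0|S_1|u^{1-n}\big\rceil,\]
where $C_0\ge1$ is chosen below, depending only on $d$ and $k$. By \eqref{eq:wide} we have $|S_0|\ge u^n$, so
\begin{equation}\label{eq:D}
u\le D,\qquad Du^{n-1}\ll K^{d+1}|S_0|,\qquad D\ll K^C|S|R^{1-d}.
\end{equation}
The constant in the middle inequality does not depend on $C_1$ or $C_2$. If $D\ge p$ then (a) holds, so assume $D<p$.

Polynomials of degree at most $D$ in $x$ and at most $u$ in $\xi$ span a space of functions on $X$ of dimension $\gg D^nu^{n-1}$. On a leaf they restrict to polynomials of degree at most $2D$ on $W$, so vanishing on a leaf imposes $\ll D^{n-1}$ linear conditions. For $C_0$ large there is therefore such a polynomial $F$, not identically zero on $X$, with
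\begin{equation}\label{eq:F}
F(s+\xi,\xi)=0\qquad\text{for all }s\in S_1,\ \xi\in W.
\end{equation}
For $0\le j\le n$, let $X_j\subset X$ be the subscheme defined by the polynomials $F(x+s',\xi)$ with $s'\in jS_0$, where $0S_0=\{0\}$. These schemes decrease with $j$, and each contains $L_s$ for all $s\in S_0$.

\begin{claim}\label{cl:leaf}
There are $j\le n-1$ and $s\in S_0$ such that $L_s$ is an irreducible component of $X_j$ with $\ell(L_s)\ll K^{d+1}$.
\end{claim}

To prove this, let $r(j)$ be the largest dimension of a component of $X_j$ containing some leaf. This is non-increasing in $j$ and lies between $n-1$ and $2n-2$. Thus $r(j)=r(j+1)=r$ for some $j\le n-1$. Let $Y$ be a component of $X_{j+1}$ of dimension $r$ containing a leaf. For $s\in S_0$, the translate $Y+s$, taken in the $x$ variable, lies in $X_j$ and contains a leaf. It is therefore a component of $X_j$.

Let $J=\{g\in\F^n:Y+g=Y\}$. This is a subspace, say of dimension $h$, and we have just found $|\pi_J(S_0)|$ distinct components of $X_j$. If $g\in J$, $(x,\xi)\in Y$ and $s'\in jS_0$, then the polynomial $\lambda\mapsto F(x+\lambda g+s',\xi)$ vanishes on $\F$. Its degree is at most $D<p$, so it is zero. Hence the irreducible set $Y+\Fb g$ lies in $X_j$, and must equal $Y$. It follows that $Y+\overline J=Y$. Since $Y$ contains a leaf,
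\[r\ge n-1+h,\]
and in particular $h<n$. Let $r_1\ge n-1$ be the dimension of the projection of $Y$ to the $x$ variable. By Lemma \ref{lem:bezout}, \eqref{eq:deglower} and \eqref{eq:D},
\begin{equation}\label{eq:key}
|\pi_J(S_0)|\,D^{r_1}u^{r-r_1}\ll D^nu^{n-1}\ll K^{d+1}|S_0|D^{n-1},
\end{equation}
with constants independent of $C_1$ and $C_2$.

Suppose that $W+\overline J\ne W$. Then $W+\overline J$ is dense in $\Fb^n$, so $r_1=n$. The first inequality in \eqref{eq:key} gives $|\pi_J(S_0)|\ll u^{n-h}$, contradicting \eqref{eq:wide} for $C_1$ large.

Thus $W+\overline J=W$. By \eqref{eq:min}, $D\ge u$ and $h\le r-n+1$, the left side of \eqref{eq:key} is at least $|S_0|D^{n-1}(u/v)^{r-n+1}$. Since $u/v=C_2K^{d+1}$, this forces $r=n-1$ for $C_2$ large. So every $L_s$ with $s\in S_0$ is a component of $X_j$. Each has degree at least $D^{n-1}$, and Lemma \ref{lem:bezout} gives $\sum_{s\in S_0}\ell(L_s)\ll K^{d+1}|S_0|$. This proves Claim \ref{cl:leaf}.

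Fix $j$ and $s$ as in the claim and put $\ell=\ell(L_s)$. We next construct a substitute for the Jacobian of the equations of $X_j$ along $L_s$. It is a multiplicity operator in the sense of \cite{BN}. For $s'\in jS_0$, let
\[G_{s'}(y,\xi)=F(y+s+s'+\xi,\xi)\in\Fb[W][y].\]
These generate an ideal of colength $\ell$ in the local ring of $\Fb(W)[y]$ at $y=0$, and that ideal therefore contains $(y)^\ell$.

Form the matrix whose rows list the coefficients of the polynomials $y^\beta G_{s'}$ modulo $(y)^{\ell+1}$. It has $\binom{\ell+n}n\ll K^C$ columns, and its entries are polynomials on $W$ of degree at most $2D$. Its row space over $\Fb(W)$ contains each monomial $y_i^\ell$. Let $\Delta\in\Fb[W]$ be a non-zero minor of maximal size, so that $\deg\Delta\ll K^CD$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\Delta(\xi)\,y_i^\ell\in(G_{s'}:s'\in jS_0)+(y)^{\ell+1}\qquad\text{in }\Fb[W][y],\quad1\le i\le n.
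\end{equation}

\begin{claim}\label{cl:order}
If $a\in A_0$ is a smooth point of $W$ and $\delta_{A_0}(a)\ge R$, then $\Delta$ vanishes on $W$ to order $m$ at $a$.
\end{claim}

Let $R'=\lfloor R/d\rfloor$, and note that $R'\ge u+km\ge k$. Let $Z$ be the common zero set of all polynomials of degree at most $R'$ which vanish on $A_0$. Then $A_0\subset Z\subset W$, and by Lemma \ref{lem:sep} the point $a$ is not isolated in $Z$. So there is a non-constant formal arc $z(t)\in\Fb[[t]]^n$ in $Z$ with $z(0)=a$.

Let $P$ be an irreducible equation of $W$, with partial derivatives $P_i$. We may assume $P_n(a)\ne0$. For $1\le i<n$, define
\[\Theta_i=P_n(\xi)\partial_{\xi_i}-P_i(\xi)\partial_{\xi_n},\qquad
\widetilde\Theta_i=P_n(\xi)(\partial_{x_i}+\partial_{\xi_i})-P_i(\xi)(\partial_{x_n}+\partial_{\xi_n}).\]
The $\Theta_i$ are derivations of $\Fb[W]$ spanning the tangent space at $a$, and the $\widetilde\Theta_i$ are their lifts along the leaves. Let $\Theta$ be a product of fewer than $m$ of the $\Theta_i$, and let $\widetilde\Theta$ be the corresponding product of lifts.

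Fix $s'\in jS_0$ and put $x_0=s+s'+a$. For every $b\in A_0$ we have $x_0-b\in(j+3)S_0\subset S_1$. Differentiating \eqref{eq:F} along $L_{x_0-b}$ gives $(\widetilde\Theta F)(x_0,b)=0$. But $(\widetilde\Theta F)(x_0,\cdot)$ has degree at most $u+km\le R'$, so it vanishes on all of $Z$. By the chain rule,
\[(\Theta G_{s'})\big(a-z(t),z(t)\big)=(\widetilde\Theta F)\big(x_0,z(t)\big)=0.\]

Let $\nu\ge1$ be the least order in $t$ of a coordinate of $a-z(t)$, and let the $i$-th coordinate attain it. Apply $\Theta$ to \eqref{eq:cramer}, and substitute $y=a-z(t)$ and $\xi=z(t)$. By the Leibniz rule all terms involving the $G_{s'}$ disappear, leaving
\[(\Theta\Delta)(z(t))\,(a_i-z_i(t))^\ell\equiv0\pmod{t^{\nu(\ell+1)}}.\]
Hence $(\Theta\Delta)(a)=0$ for every product $\Theta$ of fewer than $m$ derivations. We have $m<p$ by \eqref{eq:dp}, so this proves Claim \ref{cl:order}.

Now let $B$ be as in (b). The polynomial $\Delta\circ\pi_H$ is not identically zero on $V$, and it vanishes to order $m\gg R$ at each point of $B$. Its degree is $\ll K^C|S|R^{1-d}$ by \eqref{eq:D}. Lemma \ref{lem:count}(ii) gives (b).
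\end{proof}

\section{Reduction to wide sets}

For a $K$-approximate group $S\subset\F^d$, let $t(S)$ be the least degree of a non-zero polynomial over $\Fb$ vanishing on the sumset $dS$. Below this degree $S$ is wide, and above it we may cut $S$ into parallel slices. The second part of the next lemma is the zero estimate of \cite{MW,Ph} in the form we need.

\begin{lemma}\label{lem:slice}
Let $t=t(S)$.

(i) The set $S$ is $t/(dK^d)$-wide.

(ii) If $t<p$, then $S$ is contained in a finite union of parallel flats of dimension less than $d$, and this union is defined by polynomials of degree at most $t$. Moreover, there is a proper subspace $H\subset\F^d$ such that
\[\delta_A(a)\le\delta_{A\cap(a+H)}(a)+dt\qquad\text{whenever }a\in A\subset S.\]
\end{lemma}

\begin{proof}
Let $H$ have codimension $c\ge1$. No non-zero polynomial of degree less than $t$ vanishes on $\pi_H(dS)$, so
\[K^d|\pi_H(S)|\ge|\pi_H(dS)|\ge\binom{t-1+c}c\ge(t/d)^c.\]
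This proves (i).

For (ii), let $Q\ne0$ have degree $t$ and vanish on $dS$. For $0\le j\le d$, let $Z_j$ be the common zero set of the polynomials $Q(x+s)$ with $s\in jS$. These sets decrease, contain $0$, and have dimension less than $d$. So $\dim Z_j=\dim Z_{j+1}$ for some $j<d$. Let $Y$ be a component of $Z_{j+1}$ of that dimension, and put
\[G=\{g\in\Fb^d:Y+g\subset Z_j\},\qquad G_0=\{g\in\Fb^d:Y+g=Y\}.\]
Then $G$ contains $S$ and is defined by polynomials of degree at most $t$. For $g\in G$ the set $Y+g$ is a component of $Z_j$, so $G$ is a finite union of cosets of $G_0$.

If $g\in G_0$, $y\in Y$ and $s\in jS$, then $\lambda\mapsto Q(y+\lambda g+s)$ vanishes on $\F$, and hence identically. Thus $Y+\Fb g\subset Z_j$, which forces $Y+\Fb g=Y$. So $G_0$ is a linear subspace, and it is proper because $Y\ne\Fb^d$.

The intersection of $G$ with a complement of $G_0$ is finite. Apply Lemma \ref{lem:sep} in this complement and compose with the projection along $G_0$. For each $a\in S$ we obtain a polynomial of degree at most $dt$ which vanishes on $S\setminus(a+G_0)$ but not at $a$. Take $H=G_0\cap\F^d$.
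\end{proof}

We can now remove the wideness assumption. For the sake of the induction we allow $V$ to be reducible, or to be the whole space.

\begin{proposition}\label{prop:rich}
There is a constant $C_3=C_3(d,k)\ge1$ with the following property. Let $V\subset\Fb^d$ be the zero set of a polynomial, possibly zero, of degree at most $k$. Let $A\subset V\cap\F^d$ lie in a translate of a $K$-approximate group $S$. Suppose that $M\ge1$ and that $\rho(A\cap\Lambda)\le M$ for every flat $\Lambda\subset V$. Then for $R_0\ge C_3M$,
\[|\{a\in A:\delta_A(a)\ge R_0\}|\ll K^C|S|\Big(\frac1{R_0^2}+\frac1p\Big).\]
\end{proposition}

\begin{proof}
We induct on $d$, taking $C_3=2^{d+1}(k+1)$. If $V=\Fb^d$ or $d\le1$, then $\rho(A)\le\max(M,k)<R_0$ and there is nothing to prove. So let $d\ge2$ and let $V$ be a hypersurface. After a translation we have $A\subset S$. Put $t=t(S)$.

First consider the points with $\delta_A(a)\ge\max(R_0,2dt)$. If there are any, then $t<p$ by \eqref{eq:dp}. With $H$ as in Lemma \ref{lem:slice}(ii), each of them satisfies $\delta_{A\cap(a+H)}(a)\ge R_0/2$. The slice $A\cap(a+H)$ lies in a translate of $2S\cap H$ and inherits the hypothesis on flats. By induction it contains $\ll K^C|2S\cap H|(R_0^{-2}+p^{-1})$ such points. Summing over the slices and using \eqref{eq:fibre} gives the required bound.

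The remaining points lie in the sets
\[B_R=\{a\in A:R\le\delta_A(a)<2R\},\qquad R=2^iR_0<2dt,\quad i\ge0.\]
We have $\rho(B_R)\le2R$. By Lemma \ref{lem:slice}(i), $S$ is $(R/K')$-wide with $K'=2d^2K^d$. In particular $R^d\ll K^C|S|$. The singular locus of the reduced hypersurface $V$ has dimension at most $d-2$, so by Lemma \ref{lem:count}(i) it contains $\ll R^{d-2}\ll K^C|S|R^{-2}$ points of $B_R$.

A smooth point $a\in B_R$ lies on a single component $V'$ of $V$. Put $A'=A\cap V'$. Multiplying by the equations of the other components shows that $\delta_{A'}(a)\ge R-k>M$. So $V'$ is not a hyperplane. Apply Proposition \ref{prop:main} to $V'$ and $A'$, with parameters $R/2$, $2R$ and $K'$, and let $H$ be the resulting subspace. Since $a+\overline H$ is a flat in $V$, a polynomial of degree at most $M$ separates $a$ from the other points of $A'$ in $a+H$. Therefore
\[\delta_{\pi_H(A')}(\pi_H(a))\ge\delta_{A'}(a)-M\ge R/2.\]

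There are at most $k$ components. We conclude that for each $R$, either $|B_R|\ll K^C|S|R^{-2}$ or $R^{d-1}\ll K^C|S|/p$. In the second case we use the bound $|B_R|\ll R^{d-1}$ from Lemma \ref{lem:count}(i). Both sums over $R$ are geometric, and the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:andrews} and \ref{thm:box}}

\begin{proof}[Proof of Theorem \ref{thm:andrews}]
Translate so that $A\subset S$. Put $N=|A|$ and $T=C_3KN^{1/(d-1)}$. If at least half of the points have $\delta_A(a)\ge T$, then Proposition \ref{prop:rich} gives $|S|\gg K^{-C}N\min(T^2,p)$, which is enough.

Otherwise there are a component $V'$ of $V$ and a set $B\subset A\cap V'$ with $|B|\ge N/(2k)$ and $\rho(B)\le T$. Put $R=cK^{1-d}T$ for a small constant $c=c(d,k)>0$. Then
\begin{equation}\label{eq:small}
RT^{d-2}=cC_3^{d-1}N.
\end{equation}
If $R<1$ then $N\ll K^C$ and the theorem is trivial. So assume $R\ge1$. Since $N\le kp^{d-1}$, we also have $R<p$ for $c$ small.

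Suppose that $t(S)\le R$. As $V'$ is not a hyperplane, it is not contained in the union of flats given by Lemma \ref{lem:slice}(ii). So some polynomial of degree at most $R$ vanishes on $S$ but not identically on $V'$. Lemma \ref{lem:count}(ii) gives $|B|\ll RT^{d-2}$, which contradicts \eqref{eq:small} for $c$ small.

Hence $t(S)>R$, and $S$ is $R/(dK^d)$-wide. Apply Proposition \ref{prop:main} to $V'$ and $B$, with $dK^d$ in place of $K$. In case (a) we have $|S|\gg K^{-C}pN$, as required.

In case (b), let $h=\dim H\le d-2$. By Lemma \ref{lem:count}(i), there are $\ll R^{d-h-1}$ points of $\pi_H(B)$ with separating degree less than $R$. Above each of them lie $\ll T^h$ points of $B$. In addition, $\ll T^{d-2}$ points of $B$ are singular on $V'$. Altogether these account for $\ll RT^{d-2}$ points, which is at most half of $B$ for $c$ small. Applying (b) to the other points gives $N\ll K^C|S|T^{d-2}R^{-d}$. Thus $|S|\gg K^{-C}N^{\frac{d+1}{d-1}}$.
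\end{proof}

\begin{remark}\label{rem:sharp}
For $d\ge3$ the exponent in the definition of a spread set is optimal. Let $V$ be the product of the paraboloid in $\Fb^{d-1}$ with a line. Let $A$ be the part of $V$ above $\{1,\dots,L\}^{d-2}\times\{1,\dots,M\}$, where $M\ge L$ and $p$ is large. A flat in $V$ meets $A$ in at most $M$ points, while
\[|sA|\ll_sML^d=|A|^{\frac{d+1}{d-1}}(L/M)^{\frac2{d-1}}.\]
So the conclusions fail by a power of $|A|$ once $M$ exceeds $|A|^{1/(d-1)}$ by a power of $|A|$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:box}]
We may assume that $U$ is non-empty and $V$ is irreducible. It is not a hyperplane, since hyperplanes are cylinders. By the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite{TV}, the set $S=(U-U)^d$ is a $K^{5d}$-approximate group with $|S|\le K^{2d}|U|^d$. It contains a translate of $U^d$. Every subspace has a complementary coordinate subspace, so $S$ is $|U|$-wide.

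Let $A=V\cap U^d$, so that $\rho(A)\le d|U|$, and put $R_0=|U|^{d/(d+1)}$. By Lemma \ref{lem:count}(i), $\ll R_0^{d-1}$ points have $\delta_A(a)<R_0$. For $R=2^iR_0\le d|U|$, let $B_R$ be the set of points with $R\le\delta_A(a)<2R$. It contains $\ll R^{d-2}\ll|S|R^{-2}$ singular points.

Apply Proposition \ref{prop:main} to the smooth points, with $T=2R$ and with $dK^{5d}$ in place of $K$. Here $H=0$, because $V$ is not a cylinder. Thus either $|B_R|\ll K^C|S|R^{-2}$, or $|B_R|\ll R^{d-1}\ll K^C|S|/p$. Summing the two geometric series gives
\[|A|\ll R_0^{d-1}+K^C|U|^d\big(R_0^{-2}+p^{-1}\big).\]
Since $R_0^{d-1}=|U|^dR_0^{-2}=|U|^{d-2+\frac2{d+1}}$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:res}}

We pass from approximate groups to moments by the $L^2$ flattening argument of Bourgain and Gamburd \cite{BG}. It rests on the following weighted form of the Balog--Szemer\'edi--Gowers theorem, which is proved in \cite{Ta}. Norms of measures are taken with respect to counting measure.

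\begin{lemma}\label{lem:bsg}
Let $\nu$ be a symmetric probability measure on a finite abelian group. Suppose that $\|\nu*\nu\|_2\ge L^{-1}\|\nu\|_2$, where $L\ge2$. Then there are an $L^{O(1)}$-approximate group $S$ and a point $x$ such that $|S|\le L^{O(1)}\|\nu\|_2^{-2}$ and $\nu(x+S)\ge L^{-O(1)}$.
\end{lemma}

Let $N=|E|$, let $0<\eta<1$, and put $j_0=\lceil3/\eta\rceil$ and $q_0=2^{j_0+2}$. Note that $\Phi(N)\le N^3$ and $q_0\ge6/\eta$. We first treat large subsets of $E$.

\begin{lemma}\label{lem:flat}
If $A\subset E$ and $|A|\ge N^{1-\eta}$, then
\[\frac1{p^d}\sum_{x\in\F^d}\Big|\sum_{\xi\in A}e(x\cdot\xi)\Big|^{q_0}\ll K^CN^{C\eta}\frac{|A|^{q_0}}{\Phi(N)}.\]
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $A$, and let $\nu_0$ be its convolution with its reflection. Define $\nu_{j+1}=\nu_j*\nu_j$ and $\alpha_j=\|\nu_j\|_2^2$. The sequence $\alpha_j$ is non-increasing and $\alpha_0\le1$. By Plancherel's theorem, the left side above equals $|A|^{q_0}\alpha_{j_0}$.

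We may assume that $\alpha_{j_0}>N^{-3}$. Then $\alpha_{j+1}\ge N^{-\eta}\alpha_j$ for some $j<j_0$. Apply Lemma \ref{lem:bsg} to $\nu_j$ with $L=2N^\eta$, obtaining an approximate group $S$ with $|S|\ll N^{C\eta}/\alpha_j$.

Since $\nu_j$ is an average of translates of $\mu$, some translate of $S$ contains a subset $A'\subset A$ with $|A'|\gg N^{1-C\eta}$. As a subset of $E$, the set $A'$ is $O(KN^{C\eta})$-spread. Theorem \ref{thm:andrews} gives $|S|\gg K^{-C}N^{-C\eta}\Phi(N)$. Hence $\alpha_{j_0}\le\alpha_j\ll K^CN^{C\eta}/\Phi(N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:res}]
Normalize so that $\sum|f(\xi)|^2=1$. The exponential sum is bounded by $N^{1/2}$, so it is enough to treat $q=q_0$. Points with $|f(\xi)|\le N^{-4}$ contribute at most $N^{-3}$ to the sum and may be discarded. Split the other points into $O(\log2N)$ sets $A_i$ on which $2^{-i-1}<|f|\le2^{-i}$. Then $2^{-i}\le2|A_i|^{-1/2}$ for each non-empty $A_i$.

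Since $q_0$ is an even integer, expanding the power shows that
\[\frac1{p^d}\sum_x\Big|\sum_{\xi\in A_i}f(\xi)e(x\cdot\xi)\Big|^{q_0}\le\frac{2^{q_0}}{|A_i|^{q_0/2}}\cdot\frac1{p^d}\sum_x\Big|\sum_{\xi\in A_i}e(x\cdot\xi)\Big|^{q_0}.\]
If $|A_i|\ge N^{1-\eta}$, Lemma \ref{lem:flat} bounds this by $O_\eta(K^CN^{q_0/2+C\eta}/\Phi(N))$. Otherwise it is at most $2^{q_0}|A_i|^{q_0/2}\le2^{q_0}N^{q_0/2-3}$, which satisfies the same bound. Summing over $i$ with the triangle inequality costs a factor $O_\eta((\log2N)^{q_0})$. Taking $\eta$ to be a small multiple of $\epsilon$ completes the proof.
\end{proof}

\end{document}
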